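\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\rv}{\operatorname{rv}}

\begin{document}

\title[A closedness theorem without definability]{A closedness theorem without definability\\ over Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nowak's closedness theorem asserts that, over a Henselian valued field $K$ of equicharacteristic zero with valuation ring $R$, the projections $K^{n}\times R^{m}\to K^{n}$ send closed definable sets to closed sets. We remove the definability assumption: every Henselian valued field of characteristic zero has an elementary extension, with the same residue field, over which these projections are closed maps. The same holds for the Hensel minimal structures to which Nowak and Acosta extended the theorem, and for tame fields of positive characteristic. The passage to an extension cannot be avoided. We also determine the exact scope of this result. A valued field with arbitrary extra structure, in a countable language, satisfies the definable closedness theorem if and only if it is elementarily equivalent to one over which the projections are closed. Under the generalized continuum hypothesis this is true in every language. As applications, we obtain closedness theorems for the differential field of transseries and for some imperfect and some non-Henselian fields.
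\end{abstract}

\maketitle

\section{Introduction}

All valuations considered below are non-trivial. For a valued field $K$ we write $v$, $\Gamma_{K}$, $R_{K}$ and $\Bbbk_{K}$ for its valuation, value group, valuation ring and residue field, and we often drop the subscript. Subsets of $K^{n}$ carry the valuation topology, and $v(x):=\min_{i}v(x_{i})$ for $x\in K^{n}$. We regard $K$ as a structure in a language $\cL$ containing that of valued fields. Structure on auxiliary sorts, such as the angular component map of the Denef--Pas language, is pulled back to $K$. Definable means definable with parameters, and $|\cL|$ is the number of $\cL$-formulas.

Consider the projections
$$ \pi: D\times R^{m}\longrightarrow D, \qquad D\subset K^{n}, \ \ m,n\in\mathbb{N}. $$
We say that $K$ has the \emph{definable closedness property} if, whenever $D$ is definable, $\pi$ sends closed definable sets to closed sets. We say that $K$ has the \emph{closedness property} if all these projections are closed maps, with no definability assumption at all.

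Nowak established the definable closedness property for Henselian fields of equicharacteristic zero, first in rank one~\cite{Now1} and then in arbitrary rank~\cite[Theorem~1.1]{Now2}. He extended it to fields with analytic structure~\cite{Now3} and to 1-h-minimal fields with algebraic leading term sorts~\cite{Now4}. Acosta~\cite{Ac} carried the last result over to mixed characteristic. In any characteristic, Moret-Bailly~\cite{MB} proved that proper morphisms have closed images on rational points over Henselian fields with separable completion. Each of these results concerns a restricted class of sets. The closedness property itself is clear for locally compact fields, and it fails for every other valued field of finite rank. Nevertheless we prove (in Section~5) the following theorem.

\begin{theorem}\label{main}
Let $K$ be one of the following $\cL$-structures:
\begin{enumerate}[\rm(a)]
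\item a Henselian valued field of characteristic zero and any residue characteristic, with arbitrary extra structure on the residue field and, in residue characteristic zero, possibly with an angular component map;
\item a 1-h-minimal field of characteristic zero with algebraic leading term sorts;
\item a tame (that is, perfect, defectless and Henselian) field of positive characteristic, in the language of valued fields.
\end{enumerate}
Let $\kappa>|K|+|\cL|$ be a regular cardinal. Then $K$ has an elementary extension $L$ of cardinality $\kappa$, with the same residue field, such that for all $m,n$ and every subset $D$ of $L^{n}$ the projection
$$ \pi: D\times R_{L}^{m}\longrightarrow D $$
is a closed map.
\end{theorem}

\begin{remark}
The definable closedness property is expressed by a scheme of first order sentences, so it passes from $L$ down to $K$. Thus Theorem~\ref{main} contains the theorems of Nowak and Acosta quoted above, and its proof does not use them. Note that in case~(a) no predicates are added to the value group. Some such restriction is needed even for definable sets: if $\Gamma=\mathbb{Q}$, then
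$$ \{(x,y)\in K\times R: \ v(x)=j, \ v(y)=1/j \ \text{for some integer} \ j\geq 1\} $$
is closed and its projection is not.
\end{remark}

It is natural to ask for which structures such an extension exists. The definable closedness property is obviously necessary. Our second theorem, proven in Section~6, says that it is also sufficient, subject to a condition on cardinals. Here the field need not be Henselian, and its characteristic and extra structure are arbitrary.

\begin{theorem}\label{general}
Let $K$ be any valued field with extra structure. Suppose that either $K$ and $\cL$ are countable and $\mu=\aleph_{0}$, or $\mu$ is a cardinal with $\mu^{<\mu}=\mu$, $|\cL|<\mu$ and $|K|\leq\mu$. Then the following conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $K$ has the definable closedness property;
\item $K$ has an elementary extension of cardinality $\mu^{+}$ with the closedness property.
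\end{enumerate}
\end{theorem}

Hence a structure in a countable language has the definable closedness property if and only if it is elementarily equivalent to one with the closedness property. Under the generalized continuum hypothesis a suitable $\mu$ exists for every $K$ and $\cL$. The assumption $\mu^{<\mu}=\mu$ cannot simply be dropped (Proposition~\ref{transfer}).

Both proofs rest on \emph{infinitesimal extensions} $K\subset L$, in which every element of $R_{L}$ is infinitely close to an element of $R_{K}$. The union of a long chain of such extensions has the closedness property. For Theorem~\ref{main} we obtain elementary infinitesimal extensions from Hahn series and the Ax--Kochen--Ershov principle. For Theorem~\ref{general} we obtain them by a Henkin construction.

These ideas have a history in other settings. Ordered fields with the Bolzano--Weierstrass property for long sequences were constructed by Sikorski~\cite{Sik} and, from models of arithmetic, by Schmerl~\cite{Sch}. Infinitesimal extensions are the valued analogue of the tame extensions of~\cite{DL}, and their use in Proposition~\ref{robinson} is Robinson's nonstandard argument for compactness. In Section~6 we adapt the construction of end extensions by Keisler--Morley~\cite{KM} and the proof of Chang's two cardinal theorem~\cite{Ch}.

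Section~2 describes the fields with the closedness property, and shows why an extension is needed in Theorem~\ref{main}. Section~3 treats chains of infinitesimal extensions, and Section~4 supplies a fact on ordered abelian groups. Applications to transseries and to imperfect and non-Henselian fields are given in Section~7.

We end this introduction with three consequences of the closedness property. They apply to the fields provided by both theorems, and they are versions, for arbitrary sets and maps, of the corollaries in~\cite[Section~1]{Now2}.

\begin{corollary}\label{cor1}
If $L$ has the closedness property, then the projection $D\times\mathbb{P}^{m}(L)\to D$ is closed for every $D\subset L^{n}$. Consequently, every projective morphism of $L$-varieties induces a closed map on rational points.
\end{corollary}

\begin{proof}
The space $\mathbb{P}^{m}(L)$ is the union of $m+1$ continuous images of $R_{L}^{m}$. The second assertion is local on the target, so it follows from the first.
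\end{proof}

\begin{corollary}
If $L$ has the closedness property, then every continuous map from a closed bounded subset of $L^{m}$ to $L^{n}$ is closed, bounded and uniformly continuous.
\end{corollary}

\begin{proof}
The classical proofs by extraction of convergent subsequences apply, in view of Proposition~\ref{BW} below.
\end{proof}

\begin{corollary} (Descent property)
Suppose that $L$ has the closedness property. Let $\sigma:Y\to X$ be the blow-up of a smooth $L$-variety along a smooth, nowhere dense center. Then every continuous function on $Y(L)$ which is constant on the fibers of $\sigma$ comes from a continuous function on $X(L)$.
\end{corollary}

\begin{proof}
The map $Y(L)\to X(L)$ is surjective, and it is closed by Corollary~\ref{cor1}. So it is a quotient map.
\end{proof}

\section{Valued fields with closed projections}

Let $K$ be a valued field and $\kappa$ the cofinality of $\Gamma$, which is an infinite regular cardinal. Fix a strictly increasing cofinal sequence $(\gamma_{\alpha})_{\alpha<\kappa}$ in $\Gamma$ with $\gamma_{0}=0$. A ball of radius $\gamma$ is a set $\{y: v(y-a)\geq\gamma\}$. By a subsequence of a sequence indexed by $\kappa$ we mean its restriction to an unbounded subset of $\kappa$.

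\begin{proposition}\label{BW}
The field $K$ has the closedness property if and only if every sequence $(y_{\alpha})_{\alpha<\kappa}$ in $R$ has a convergent subsequence.
\end{proposition}

\begin{proof}
Suppose that the projection $\pi:K\times R\to K$ is closed, and let $(y_{\alpha})$ be given. Choose $x_{\alpha}\in K$ with $v(x_{\alpha})=\gamma_{\alpha}$, and let $B$ be the closure of the set of all pairs $(x_{\alpha},y_{\alpha})$. As $x_{\alpha}\to 0$, the set $B$ contains a point $(0,y)$. So for each $\beta$ there is $\alpha$ with $v(x_{\alpha})>\gamma_{\beta}$, that is $\alpha>\beta$, and with $v(y_{\alpha}-y)>\gamma_{\beta}$. Since $\kappa$ is regular, transfinite recursion yields a subsequence converging to $y$.

Conversely, let $B$ be closed in $D\times R^{m}$ and let $a\in D$ lie in the closure of $\pi(B)$. Choose $(x_{\alpha},y_{\alpha})\in B$ with $v(x_{\alpha}-a)>\gamma_{\alpha}$. After passing $m$ times to a subsequence, we may assume that $y_{\alpha}$ converges to some $y\in R^{m}$. Then $(a,y)\in B$.
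\end{proof}

\begin{corollary}\label{small}
If $K$ has the closedness property, then $R$ contains fewer than $\kappa$ balls of any given radius. If $\kappa=\aleph_{0}$, for instance if $\Gamma$ has finite rank, then $K$ has the closedness property if and only if it is locally compact.
\end{corollary}

\begin{proof}
A sequence of points from distinct balls of one radius has no convergent subsequence. If $\kappa=\aleph_{0}$, then $R$ is metrizable, and the condition of Proposition~\ref{BW} says that it is compact.
\end{proof}

Thus one cannot take $L=K$ in Theorem~\ref{main} when $K$ is $\mathbb{C}((t))$ or $\mathbb{C}_{p}$. The next result shows that, in the absence of large cardinals, $L$ cannot be a full Hahn field either. It is a valued form of a classical fact about the space $2^{\kappa}$ (cf.~\cite{MS}). Recall that $\kappa$ is \emph{weakly compact} if it is inaccessible and every tree of height $\kappa$ with levels of size $<\kappa$ has a cofinal branch. For inaccessible $\kappa$ it suffices to test subtrees of $2^{<\kappa}$.

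\begin{proposition}
Let $K$ be spherically complete and $\kappa>\aleph_{0}$. Then $K$ has the closedness property if and only if $\kappa$ is weakly compact and $R$ contains fewer than $\kappa$ balls of any given radius.
\end{proposition}

\begin{proof}
Assume the latter conditions, and let $(y_{\beta})_{\beta<\kappa}$ be a sequence in $R$. Form a tree whose level $\alpha$ consists of the balls of radius $\gamma_{\alpha}$ that contain $y_{\beta}$ for unboundedly many $\beta$. The levels have size $<\kappa$, and they are non-empty because $\kappa$ is regular. The balls of a cofinal branch have a common point, which is the limit of a subsequence.

Conversely, assume the closedness property. Attach to every $s\in 2^{\alpha}$, $\alpha<\kappa$, a ball $B_{s}\subset R$ of radius $\gamma_{\alpha}$, so that the balls decrease when $s$ is extended and $B_{s0}\cap B_{s1}=\emptyset$. Spherical completeness makes this possible at limit ordinals. Corollary~\ref{small} gives $2^{|\alpha|}<\kappa$, so $\kappa$ is inaccessible. Given a subtree of $2^{<\kappa}$ of height $\kappa$, choose nodes $s_{\alpha}$ of length $\alpha$ in it and points $y_{\alpha}\in B_{s_{\alpha}}$. Along a convergent subsequence of $(y_{\alpha})$, each restriction $s_{\alpha}|\beta$ is eventually constant. These eventual values form a cofinal branch.
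\end{proof}

\section{Infinitesimal extensions}

We call an extension $K\subset L$ of valued fields \emph{infinitesimal} if $\Gamma_{K}$ is bounded in $\Gamma_{L}$ and for every $y\in R_{L}$ there is an element $\st(y)\in R_{K}$ with
$$ v(y-\st(y))>\Gamma_{K}. $$
This element is unique, and is called the \emph{standard part} of $y$. An infinitesimal extension does not change the residue field. A composite of two infinitesimal extensions is infinitesimal, and so is the union of a chain of infinitesimal extensions of $K$.

The basic example is the following. Let $G\neq 0$ be an ordered abelian group and $K((G))$ the field of Hahn series $\sum a_{g}t^{g}$ with coefficients in $K$. Unless otherwise stated, we equip it with the composite valuation
$$ v\Big(\sum a_{g}t^{g}\Big):=(g_{0},v(a_{g_{0}}))\in G\times\Gamma_{K}, \qquad g_{0}:=\min\{g: a_{g}\neq 0\}. $$
Products of ordered groups are ordered lexicographically, and the second factor is identified with a convex subgroup. The extension $K\subset K((G))$ is infinitesimal, the standard part being the coefficient $a_{0}$. If $K$ is Henselian, then so is $K((G))$.

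\begin{proposition}\label{robinson}
If an $\cL$-structure $K$ has an infinitesimal elementary extension $L$, then it has the definable closedness property.
\end{proposition}

\begin{proof}
Let $B\subset D\times R^{m}$ be closed and definable, and let $a\in D$ lie in the closure of $\pi(B)$. The same is true over $L$, so there is $(x,y)\in B(L)$ with $v(x-a)>\Gamma_{K}$. For each $\gamma\in\Gamma_{K}$, the ball of radius $\gamma$ around $(a,\st(y))$ meets $B(L)$, and hence meets $B$. Therefore $(a,\st(y))\in B$.
\end{proof}

With a long chain in place of a single extension, definability is no longer needed.

\begin{proposition}\label{chain}
Let $\kappa$ be an uncountable regular cardinal and $(K_{\alpha})_{\alpha<\kappa}$ a chain of valued fields of cardinality $<\kappa$ such that $K_{\alpha}\subset K_{\beta}$ is infinitesimal for $\alpha<\beta$. Suppose that the set $S$ of limit ordinals $\alpha$ with $K_{\alpha}=\bigcup_{\beta<\alpha}K_{\beta}$ is stationary. Then $L:=\bigcup_{\alpha<\kappa}K_{\alpha}$ has the closedness property.
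\end{proposition}

\begin{proof}
Each value group $\Gamma_{\alpha}$ of $K_{\alpha}$ is bounded in $\Gamma_{L}$, and their union is $\Gamma_{L}$. So $\Gamma_{L}$ has cofinality $\kappa$. Every extension $K_{\alpha}\subset L$ is infinitesimal; let $\st_{\alpha}$ be its standard part map.

Take a sequence $(y_{\alpha})_{\alpha<\kappa}$ in $R_{L}$. For $\alpha\in S$ we have $\st_{\alpha}(y_{\alpha})\in K_{f(\alpha)}$ for some $f(\alpha)<\alpha$. By Fodor's lemma, $f$ takes a constant value $\beta$ on a stationary set. Since $|K_{\beta}|<\kappa$, there is $y\in K_{\beta}$ such that $\st_{\alpha}(y_{\alpha})=y$ for unboundedly many $\alpha$. For these $\alpha$ we have $v(y_{\alpha}-y)>\Gamma_{\alpha}$, so the corresponding subsequence converges to $y$. Now Proposition~\ref{BW} applies.
\end{proof}

\begin{corollary}\label{iterate}
Let $\kappa>|K|+|\cL|$ be regular. Suppose that every elementary extension of $K$ of cardinality $<\kappa$ has an infinitesimal elementary extension. Then $K$ has an infinitesimal elementary extension of cardinality $\kappa$ with the closedness property.
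\end{corollary}

\begin{proof}
Put $K_{0}:=K$. Let $K_{\alpha+1}$ be an infinitesimal elementary extension of $K_{\alpha}$. By the L\"owenheim--Skolem theorem we can take it of cardinality at most $|K_{\alpha}|+|\cL|$. At limit ordinals take unions. The resulting elementary chain satisfies the assumptions of Proposition~\ref{chain}.
\end{proof}

The bound $\kappa>|K|$ cannot be lowered here. Indeed, in an infinitesimal extension $L$ the points of $R_{K}$ lie in distinct balls of one radius. If $L$ has the closedness property, then the cofinality of $\Gamma_{L}$ exceeds $|K|$ by Corollary~\ref{small}.

\section{End extensions of ordered abelian groups}

We need two standard facts.

First, consider a two-sorted structure $(G,H)$ with no symbols connecting the sorts. By induction on formulas, every formula is equivalent to a Boolean combination of formulas in one sort each. So definable subsets of $G^{k}\times H^{n}$ are finite unions of products. Moreover, for ordered groups, $G\prec G'$ and $H\prec H'$ imply $G\times H\prec G'\times H'$.

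Second, an $\aleph_{1}$-saturated abelian group is a direct summand of every abelian group in which it is pure (cf.~\cite[Section~3.3]{ADH}). Hence, if $\Delta$ is a convex subgroup of an ordered abelian group $\Gamma$ and the pair $(\Gamma,\Delta)$ is $\aleph_{1}$-saturated, then $\Gamma$ is isomorphic over $\Delta$ to the lexicographic product $(\Gamma/\Delta)\times\Delta$.

\begin{proposition}\label{oag}
For every ordered abelian group $\Gamma\neq 0$ there is a countable ordered abelian group $G\neq 0$ such that $\Gamma\prec G\times\Gamma$.
\end{proposition}

\begin{proof}
Take $\Gamma^{*}\succ\Gamma$ in which $\Gamma$ is bounded, and let $\Delta$ be the convex hull of $\Gamma$ in $\Gamma^{*}$. Let $(\Gamma',\Delta')$ be an $\aleph_{1}$-saturated elementary extension of $(\Gamma^{*},\Delta)$. Then $\Gamma'=G'\times\Delta'$ with $G'\neq 0$.

We claim that $\Delta\prec\Gamma^{*}$. Given a formula $\phi(x,y)$, $x=(x_{1},\ldots,x_{n})$, and $a\in\Gamma$, $a>0$, consider the increasing definable family
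$$ X_{b}:=\{x\in[-a,a]^{n}: \ \exists\, y\in[-b,b]\ \ \phi(x,y)\}. $$
Interpreted in $\Gamma'$, these sets lie in $(\Delta')^{n}$. By the first fact, there are only finitely many distinct sets $X_{(g,0)}$ with $g\in G'$. The elements $(g,0)$ are cofinal, so the family has a largest member. This is a first order statement about $a$, and thus a largest member is $X_{b}$ for some $b\in\Gamma$. Consequently, in $\Gamma^{*}$, if $x\in[-a,a]^{n}$ and $\phi(x,y)$ holds for some $y$, then it holds for some $y\in[-b,b]\subset\Delta$. The claim follows by the Tarski--Vaught test.

Hence $\Gamma\prec\Delta\prec\Delta'$. For a countable $G\prec G'$ we get $G\times\Gamma\prec G'\times\Delta'=\Gamma'$. Since also $\Gamma\prec\Gamma'$, we conclude that $\Gamma\prec G\times\Gamma$.
\end{proof}

For $n=1$, the stabilization of bounded monotone families used above is due to Nowak~\cite[Section~4]{Now4} and Acosta~\cite[Section~3]{Ac}. They derive it from the quantifier elimination of Cluckers--Halupczok~\cite{CH}, which is not needed here.

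\section{Proof of the closedness theorem}

By Corollary~\ref{iterate}, it suffices to find one infinitesimal elementary extension of each structure in the classes (a), (b) and (c), because these classes are closed under elementary extensions. We use the following form of the Ax--Kochen--Ershov principle.

\begin{theorem}\label{AKE}
Let $K\subset L$ be Henselian valued fields with $\Gamma_{K}\prec\Gamma_{L}$ and $\Bbbk_{K}\prec\Bbbk_{L}$. Then $K\prec L$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item The residue characteristic is zero. Here the residue fields may carry extra structure, and $K$ and $L$ may carry compatible angular component maps.
\item Both fields are tame, and the language is that of valued fields.
\end{enumerate}
\end{theorem}

Case~(1) follows from the quantifier elimination of Pas~\cite{Pas}; see also~\cite{Dries}. If no angular component maps are given, compatible ones exist in an $\aleph_{1}$-saturated elementary extension of the pair $(L,K)$. Case~(2) is Kuhlmann's theorem on relative model completeness~\cite{Kuhl}.

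\begin{proposition}\label{hahn}
If $K$ belongs to class {\rm(a)} or {\rm(c)}, then $K\prec K((G))$ for some ordered abelian group $G\neq 0$.
\end{proposition}

\begin{proof}
Suppose first that the residue characteristic is zero, and take $G$ from Proposition~\ref{oag}. The field $K((G))$ has the same residue field as $K$. An angular component map extends to it by applying it to leading coefficients. So $K\prec K((G))$ by Theorem~\ref{AKE}(1).

If $K$ is tame of characteristic $p$, take the same $G$. It is $p$-divisible, because $\Gamma$ is and $\Gamma\prec G\times\Gamma$. Hence $K((G))$ is perfect. Its valuation is a composite of two Henselian defectless valuations, so it is tame, and Theorem~\ref{AKE}(2) applies.

Now let $K$ be of mixed characteristic $(0,p)$. On any such field, let $w$ be the coarsening of $v$ with valuation ring $R[1/p]$. Its residue field has characteristic zero. We regard the valuation induced on that field by $v$, together with the extra structure on $\Bbbk$, as extra structure on the residue field of $w$. The original structure is then definable in the new one. If $R[1/p]\neq K$, the first paragraph applied to $(K,w)$ gives $K\prec K((G))$.

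It remains to treat the case $R[1/p]=K$, in which $\mathbb{Z}v(p)$ is cofinal in $\Gamma$. Put $L:=K((\mathbb{Q}))$, and let $K^{*}\subset L^{*}$ be the ultrapowers with respect to a non-principal ultrafilter on $\mathbb{N}$. In both $\Gamma$ and $\mathbb{Q}\times\Gamma$, every element is at distance at most $n\,v(p)$ from a multiple of $n$. So the value groups of $w$ on $K^{*}$ and $L^{*}$ are divisible. They are non-zero, and thus form an elementary extension. By $\aleph_{1}$-saturation, the residue fields of $w$ are the fraction fields of the valuation rings
$$ \varprojlim_{n}\,(R_{K}/p^{n}R_{K})^{*} \qquad\text{and}\qquad \varprojlim_{n}\,(R_{L}/p^{n}R_{L})^{*}. $$
These coincide, because $R_{K}/p^{n}R_{K}=R_{L}/p^{n}R_{L}$. Theorem~\ref{AKE}(1), applied to $w$, gives $K^{*}\prec L^{*}$. Hence $K\prec L$.
\end{proof}

We turn to class~(b). Let $\mathfrak{m}$ be the maximal ideal of $R$. For $N\geq 1$, let
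$$ \rv_{N}: K\longrightarrow K^{\times}/(1+N\mathfrak{m})\cup\{0\} $$
be the natural map. Its values are called \emph{leading terms}. We call a formula \emph{plain} if it is in the language of valued fields. The structure $K$ has \emph{algebraic leading term sorts} if every $\emptyset$-definable relation between leading terms is defined by a plain formula with parameters from $K$. This holds under the assumptions of~\cite{Now4} and of~\cite{Ac}, and it passes to elementary extensions.

A 1-h-minimal field of characteristic zero is Henselian. Apart from this, we use only the following three properties. They hold for every parameter set $A$ in an elementary extension $K^{*}$.

\begin{enumerate}[(H1)]
\item Let $(W_{y})_{y\in K^{*}}$ be an $A$-definable family of relations between leading terms. Then there are $N\geq 1$ and a finite non-empty $A$-definable set $C\subset K^{*}$ such that $W_{y}$ depends only on $(\rv_{N}(y-c))_{c\in C}$. In particular, this applies to membership of $y$ in an $A$-definable subset of $K^{*}$.
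\item Every $A$-definable relation between leading terms is definable over the set of $A$-definable leading terms.
\item Model-theoretic algebraic closure in $K^{*}$ has the exchange property.
\end{enumerate}

For these facts see~\cite[Sections~2.6 and~5.3]{CHR} in equicharacteristic zero, and~\cite[Sections~2.3 and~3.1]{CHRV} and~\cite[Section~5]{Ac} in mixed characteristic.

\begin{proposition}\label{hmin}
Every structure $K$ of class {\rm(b)} has an infinitesimal elementary extension.
\end{proposition}

\begin{proof}
By Proposition~\ref{hahn}, some field $M=K((G))$ is an elementary extension of the plain valued field $K$. Embed $M$ over $K$ into a sufficiently saturated $K^{*}\succ K$, so that plain formulas are preserved. Choose a maximal linearly independent family $(g_{i})_{i\in I}$ in $G$. For a finite set $J\subset I$, put
$$ G_{J}:=G\cap\sum_{j\in J}\mathbb{Q}g_{j}, $$
and let $S_{J}$ be the set of all leading terms of the elements $at^{g}$ with $a\in K$, $g\in G_{J}$. A leading term of an element $y\in M^{\times}$ lies in $S_{J}$ exactly when $v(y)\in G_{J}\times\Gamma_{K}$. Let $L_{J}\subset K^{*}$ be the model-theoretic algebraic closure of $K\cup\{t^{g_{j}}: j\in J\}$. We shall show that $L:=\bigcup_{J}L_{J}$ is the desired extension. It contains all $t^{g}$, so $\Gamma_{K}$ is bounded in $\Gamma_{L}$.

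\vspace{1ex}

\emph{Step 1. A leading term $\xi$ which lies in a finite set defined by a plain formula over $K\cup S_{J}$ belongs to $S_{J}$.}

Since $M$ is an elementary substructure of $K^{*}$ for plain formulas, $\xi=\rv_{N}(at^{g})$ with $a\in K$ and $g\in G$. Suppose that $a\neq 0$ and $g\notin G_{J}$. Let $K'\succ K$ be $\aleph_{1}$-saturated. Theorem~\ref{AKE}(1), applied to the $t$-adic valuations with $v$ as extra structure on their residue fields, shows that $M\prec K'((G))$ as valued fields.

By saturation, some element of $K'^{\times}$ of positive value has a compatible system of $n$-th roots for all $n$. This gives a homomorphism $\mathbb{Q}\to K'^{\times}$. Compose it with a homomorphism $G/G_{J}\to\mathbb{Q}$ which does not vanish at $g$. We obtain a homomorphism $\chi:G\to K'^{\times}$, trivial on $G_{J}$, with $v(\chi(g))\neq 0$. The automorphism
$$ \sum a_{h}t^{h}\longmapsto\sum a_{h}\chi(h)t^{h} $$
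of $K'((G))$ preserves the valuation ring and fixes $K\cup S_{J}$ pointwise. The orbit of $\xi$ under it is infinite, which is a contradiction.

\vspace{1ex}

\emph{Step 2. For every finite $J\subset I$:
\begin{enumerate}[\rm(i)]
\item every leading term algebraic over $L_{J}$ lies in $S_{J}$;
\item every $y\in L_{J}$ with $v(y)\geq 0$ has a standard part in $R_{K}$.
\end{enumerate}}

This is clear for $J=\emptyset$, since $L_{\emptyset}=K\prec K^{*}$. Assume it for $J$. We first make the following observation, for finite $J'\supset J$ and $y\in K^{*}$.

\vspace{1ex}

$(*)$ If $\rv_{N}(y-c)\in S_{J'}$ for all $N$ and all $c\in L_{J}$, then every leading term $\xi$ algebraic over $L_{J}\cup\{y\}$ lies in $S_{J'}$.

\vspace{1ex}

Indeed, $\xi$ is algebraic over $L_{J}\cup S_{J'}$ by (H1). By (H2) and (i), it is algebraic over $S_{J'}$. As the leading term sorts are algebraic, Step~1 gives $\xi\in S_{J'}$.

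Now let $i\notin J$, $J':=J\cup\{i\}$ and $x:=t^{g_{i}}$. For $c\in L_{J}^{\times}$ we have $v(c)\in G_{J}\times\Gamma_{K}$ by (i), and hence $|v(x)-v(c)|>\Gamma_{K}$. So $\rv_{N}(x-c)$ equals $\rv_{N}(x)$ or $\rv_{N}(-c)$, and lies in $S_{J'}$. By $(*)$, assertion (i) holds for $J'$.

Next take $y\in L_{J'}\setminus L_{J}$ with $v(y)\geq 0$. By (H3), $x$ is algebraic over $L_{J}\cup\{y\}$, whereas $\rv_{1}(x)\notin S_{J}$. Applying $(*)$ with $J$ in place of $J'$, we find $c\in L_{J}$ and $N$ with $\rv_{N}(y-c)\notin S_{J}$. This leading term lies in $S_{J'}$, so
$$ v(y-c)\in(G\times\Gamma_{K})\setminus(G_{J}\times\Gamma_{K}). $$
If this value were negative, it would equal $v(c)\in G_{J}\times\Gamma_{K}$. Hence it is positive, and therefore exceeds $\Gamma_{K}$. Thus $v(c)\geq 0$, and the standard part of $c$ is also that of $y$. This proves (ii) for $J'$.

\vspace{1ex}

\emph{Step 3. $L\prec K^{*}$.}

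Let $X\subset K^{*}$ be non-empty and $L$-definable. We must show that $X$ meets $L$. Take $N$ and $C\subset L$ from (H1), a point $y\in X$, and $c\in C$ with $v(y-c)$ maximal. Every $y'$ with $\rv_{N}(y'-c)=\rv_{N}(y-c)$ satisfies $\rv_{N}(y'-c')=\rv_{N}(y-c')$ for all $c'\in C$, and so lies in $X$. Hence the $L$-definable set
$$ \{\xi: \ c+\rv_{N}^{-1}(\xi)\subset X\} $$
is non-empty. By (H2), assertion (i) and algebraicity of the leading term sorts, it is defined by a plain formula over $M$. So it contains some $\rv_{N}(at^{g})$ with $a\in K$, $g\in G$. Then $c+at^{g}\in X\cap L$.

\vspace{1ex}

It follows that $K\prec L$, and this extension is infinitesimal by (ii).
\end{proof}

Propositions~\ref{hahn} and~\ref{hmin}, together with Corollary~\ref{iterate}, prove Theorem~\ref{main}. \hfill$\Box$

\section{Valued fields with arbitrary structure}

In this section we prove Theorem~\ref{general}. Condition (2) implies (1), because the definable closedness property is first order. For $\mu=\aleph_{0}$, the converse follows from Corollary~\ref{iterate} and the next result.

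\begin{proposition}\label{henkin}
Let $K$ and $\cL$ be countable. If $K$ has the definable closedness property, then it has an infinitesimal elementary extension.
\end{proposition}

\begin{proof}
Note first that every definable decreasing family $(Z_{\gamma})_{\gamma\in\Gamma}$ of non-empty subsets of $R$ has a \emph{cluster point}, that is, a point $b$ lying in the closure of each $Z_{\gamma}$. Indeed, the closure of
$$ \{(x,y)\in K^{\times}\times R: \ y\in Z_{v(x)}\} $$
in $K\times R$ has closed projection to $K$. So it contains a point $(0,b)$, and $b$ is a cluster point.

Fix variables $x_{0},x_{1},\ldots$. By a \emph{condition} we mean a definable decreasing family $X=(X_{\gamma})_{\gamma\in\Gamma}$ of non-empty sets in finitely many of these variables, viewed as subsets of $K^{\mathbb{N}}$. A condition $Y$ \emph{refines} $X$ if $Y_{\gamma}\subset X_{\gamma}$ for all $\gamma$. Any condition $X$ has a refinement $Y$ which meets any one of the following countably many requirements.

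\vspace{1ex}

(A) \emph{Given a formula $\phi(x,y)$ over $K$, where $x$ is a tuple of our variables, there is $j$ such that the implication $(\exists\, y\ \phi(x,y))\Rightarrow\phi(x,x_{j})$ holds on all $Y_{\gamma}$.}

For this, take a variable $x_{j}$ which occurs neither in $X$ nor in $\phi$, and intersect each $X_{\gamma}$ with the set defined by that implication.

\vspace{1ex}

(B) \emph{Given $i$, either $x_{i}\notin R$ on all $Y_{\gamma}$, or there is $b\in R$ such that $v(x_{i}-b)>\gamma$ on $Y_{\gamma}$ for each $\gamma$.}

If all the sets $X_{\gamma}\cap\{x_{i}\notin R\}$ are non-empty, take them as $Y_{\gamma}$. Otherwise, by monotonicity, all the sets $X_{\gamma}\cap\{x_{i}\in R\}$ are non-empty. Let $b$ be a cluster point of their projections to the coordinate $x_{i}$, and put $Y_{\gamma}:=X_{\gamma}\cap\{v(x_{i}-b)>\gamma\}$.

\vspace{1ex}

Starting from $X^{0}_{\gamma}:=\{x_{0}\neq 0,\ v(x_{0})>\gamma\}$, build successive refinements $X^{0},X^{1},\ldots$ which meet all the requirements. The sets $X^{k}_{\gamma}$ have the finite intersection property. So their defining formulas are satisfied by one sequence $(c_{i})$ in an elementary extension of $K$. By (A) and the Tarski--Vaught test, $L:=\{c_{i}: i\in\mathbb{N}\}$ is an elementary substructure containing $K$. By (B), every element of $R_{L}$ has a standard part. Finally, $c_{0}\neq 0$ and $v(c_{0})>\Gamma_{K}$.
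\end{proof}

For uncountable $\mu$ we shall use a chain of saturated models. To pass limit ordinals we need some auxiliary structure. Let $\cL^{+}$ be $\cL$ with a new constant $e$, unary predicate $U$, binary function $F$ and binary relation $E$. Consider the following axioms.

\begin{enumerate}[(U1)]
\item $U\subset R$, $e\neq 0$, and $v(u-u')<v(e)$ for distinct $u,u'\in U$.
\item For all $x\neq 0$ and $y\in R$ there is $u\in U$ with $v(y-F(x,u))>v(x)$.
\item For all $u_{1},\ldots,u_{n}\in U$ there is $u\in U$ with $\{z: zEu\}=\{u_{1},\ldots,u_{n}\}$ (one axiom for each $n\geq 0$).
\end{enumerate}

\begin{lemma}\label{pair}
Let $K$ have the definable closedness property, the language $\cL$ being arbitrary. Then there is an infinitesimal elementary extension $M\prec M'$ of $\cL^{+}$-structures which satisfy the theory of $K$ and {\rm(U1)--(U3)}.
\end{lemma}

\begin{proof}
These conditions on the pair $(M',M)$ are first order. By compactness we may assume that $\cL$ is countable, and then that $K$ is countable. Proposition~\ref{henkin} gives a continuous elementary chain $(K_{\alpha})_{\alpha<\omega_{1}}$ of countable structures and infinitesimal extensions, with $K_{0}=K$. Let $N$ be its union.

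Put $U:=R_{K_{0}}$, and take $e\neq 0$ with $v(e)>\Gamma_{K_{0}}$. For $x\in N$, choose $\alpha$ with $x\in K_{\alpha}$ and let $F(x,\cdot)$ map $U$ onto $R_{K_{\alpha}}$. As $U$ is countably infinite, a relation $E$ satisfying (U3) exists. This expansion of $N$ satisfies (U1)--(U3). The set of $\alpha$ for which $K_{\alpha}$ is an elementary $\cL^{+}$-substructure of $N$ is closed and unbounded. Take $M:=K_{\alpha}$ for such an $\alpha$, and $M':=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} for uncountable $\mu$]
Assume (1). Since $\mu^{<\mu}=\mu>|\cL|$, the cardinal $\mu$ is regular, and the pair in Lemma~\ref{pair} can be taken saturated of cardinality $\mu$ (cf.~\cite[Section~5.1]{CK}). Then $M$ and $M'$ are saturated models of cardinality $\mu$ of one complete $\cL^{+}$-theory. Call such models \emph{good}. All good models are isomorphic, so each has a good infinitesimal elementary extension.

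An infinitesimal elementary extension adds no points to $U$. Indeed, by (U1), a point $u$ of $U$ is the only point of $U$ in the ball of radius $v(e)$ around $\st(u)$, and so it is definable over the smaller model.

We construct an elementary chain $(M_{\alpha})_{\alpha<\mu^{+}}$ of good models in which all extensions are infinitesimal. They will all have the same set $U$. By saturation, we can take $M_{0}$ so that $K\prec M_{0}$ in the language $\cL$. Successor steps have just been described. At a limit ordinal $\delta$, put $N:=\bigcup_{\alpha<\delta}M_{\alpha}$. If $\delta$ has cofinality $\mu$, then $N$ is good and we put $M_{\delta}:=N$.

Suppose that $\delta$ has cofinality $\lambda<\mu$, and write $N=\bigcup_{i<\lambda}N_{i}$ for a cofinal subchain. Following Chang~\cite{Ch}, we show that $N$ realizes every finitely satisfiable set $\Sigma(x)$ of fewer than $\mu$ formulas over $N$ which contains $U(x)$. Let $\Sigma_{i}$ be the part of $\Sigma$ with parameters in $N_{i}$. It is realized by some $a_{i}\in U$. For fixed $i$, the conditions
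$$ U(z), \qquad a_{j}Ez \ \ (i\leq j<\lambda), \qquad \forall x\ (xEz\Rightarrow\phi(x)) \ \ (\phi\in\Sigma_{i}) $$
have parameters in $N_{i}$, and are finitely satisfiable by (U3). So some $b_{i}\in U$ satisfies them. The conditions $xEb_{i}$, $i<\lambda$, have parameters in $N_{0}$, and any finitely many of them hold for some $a_{j}$. An element of $N_{0}$ satisfying them all realizes $\Sigma$.

Now run a back-and-forth construction of length $\mu$ between $N$ and a good model. Go forth with all elements of $N$, using saturation. Go back only with the elements of $U$ in the good model, using the property just proven. This embeds $N$ elementarily in a good model $M_{\delta}$ with the same set $U$.

For $\alpha<\delta$, the extension $M_{\alpha}\subset M_{\delta}$ is infinitesimal. Indeed, choose $x\in N^{\times}$ with $v(x)>\Gamma_{M_{\alpha}}$. By (U2), every $y\in R_{M_{\delta}}$ satisfies $v(y-y')>v(x)$ for some $y'=F(x,u)\in R_{N}$, and $y'$ has a standard part in $M_{\alpha}$.

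This completes the construction. The chain is continuous at the ordinals of cofinality $\mu$, which form a stationary subset of $\mu^{+}$. By Proposition~\ref{chain}, its union has the closedness property.
\end{proof}

Some assumption on $\mu$ is unavoidable. Recall that a model of type $(\kappa,\lambda)$ is one of cardinality $\kappa$ in which a distinguished unary predicate has cardinality $\lambda$.

\begin{proposition}\label{transfer}
Let $\mu$ be an infinite cardinal for which the implication {\rm(1)}$\Rightarrow${\rm(2)} of Theorem~\ref{general} holds for all countable $K$ and $\cL$. Then every sentence with a model of type $(\aleph_{1},\aleph_{0})$ has a model of type $(\mu^{+},\mu)$.
\end{proposition}

\begin{proof}
Starting from a countable Henselian field of characteristic zero, take $N$, $U$ and $e$ as in the proof of Lemma~\ref{pair}. Expand $N$ to a model of the given sentence with distinguished predicate $U$. Add a linear order of type $\omega_{1}$, and a binary function which, for each $x$, maps $U$ onto $\{z: z\leq x\}$. Since $N$ has the closedness property, this expansion has the definable one.

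Apply the hypothesis to a countable elementary substructure. We get an elementarily equivalent structure $N'$ of cardinality $\mu^{+}$ with the closedness property. By (U1) and Corollary~\ref{small}, $|U(N')|\leq\mu$. The order and the function give $|N'|\leq|U(N')|^{+}$. Hence $|U(N')|=\mu$.
\end{proof}

By Mitchell~\cite{Mit}, it is consistent, relative to a Mahlo cardinal, that the conclusion of this proposition fails for $\mu=\aleph_{1}$. In such a model of set theory, the implication (1)$\Rightarrow$(2) fails for $\mu=\aleph_{1}$, whereas Theorem~\ref{general} proves it under the continuum hypothesis.

\section{Transseries, imperfect fields and non-Henselian fields}

Our results reach structures which are not Hensel minimal. Let $\mathbb{T}$ be the field of logarithmic-exponential transseries with its valuation, ordering and derivation~\cite{ADH}. Its constants form an infinite discrete definable set, so (H1) fails.

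\begin{corollary}
The valued differential field $\mathbb{T}$ has the definable closedness property, and it is elementarily equivalent to a valued differential field with the closedness property. In particular, every continuous function on a closed bounded subset of $\,\mathbb{T}^{n}$, definable with the help of the derivation, is bounded and uniformly continuous.
\end{corollary}

\begin{proof}
By Pynn-Coates~\cite{PC}, the theory of $\mathbb{T}$ has models $K\prec L$ which form a tame pair of real closed fields. This means that $K$ is bounded in $L$, and that every element of $L$ bounded by an element of $K$ is infinitely close, relative to $K$, to an element of $K$. Since the valuation ring is convex, such an extension is infinitesimal. Apply Proposition~\ref{robinson} and Theorem~\ref{general}. The last assertion is first order, and holds over fields with the closedness property.
\end{proof}

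In positive characteristic, Theorem~\ref{main} does not extend to all Henselian fields. If $K$ is separably closed and imperfect, the $p$-th powers form a proper dense subset of $R$, so the curve $x=y^{p}$ in $K\times R$ has non-closed projection. However, neither the residue field nor the theory of the value group is ever an obstruction.

\begin{proposition}
Let $K$ be a Henselian valued field of any characteristic, and $\kappa>|K|$ a regular cardinal. Then $K$ has a Henselian extension $L$ of cardinality $\kappa$ with the closedness property, such that $\Bbbk_{L}=\Bbbk_{K}$ and $\Gamma_{K}\prec\Gamma_{L}$.
\end{proposition}

\begin{proof}
Put $K_{0}:=K$. Given $K_{\alpha}$, choose a countable group $G$ for its value group by Proposition~\ref{oag}. Let $K_{\alpha+1}$ be the henselization of $K_{\alpha}(t^{g}: g\in G)$ inside $K_{\alpha}((G))$. Take unions at limit ordinals. The value groups form an elementary chain, and Proposition~\ref{chain} applies.
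\end{proof}

\begin{example}
Let $\Bbbk$ be any field. For a linearly ordered set $I$, order the group $\bigoplus_{I}\mathbb{Z}$ by the last non-zero coordinate. Inside the Hahn field over $\Bbbk$ with this value group, let $K_{I}$ be the union of the iterated Laurent series fields
$$ \Bbbk((t_{i_{1}}))\cdots((t_{i_{n}})), \qquad i_{1}<\ldots<i_{n} \ \text{in} \ I. $$
Take $I=\mathbb{Q}$, and let $J$ consist of $I$ followed by another copy of $\mathbb{Q}$. The extension $K_{I}\subset K_{J}$ is infinitesimal. Any finite subset of $J$ can be moved into $I$ by an order automorphism fixing a given finite subset of $I$. Such automorphisms act on $K_{J}$, so $K_{I}\prec K_{J}$ by the Tarski--Vaught test. By Proposition~\ref{robinson}, the field $K_{\mathbb{Q}}$ has the definable closedness property. It is imperfect whenever $\Bbbk$ has positive characteristic.

The same argument applies to the rational function field $\Bbbk(t_{i}: i\in\mathbb{Q})$, which is not Henselian.
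\end{example}

\begin{remark}
We have not been able to decide whether $K=\Bbbk((t))$ has the definable closedness property when $\Bbbk$ is an infinite field of positive characteristic. By Propositions~\ref{robinson} and~\ref{henkin}, it does if and only if some model of its theory has an infinitesimal elementary extension. In particular, it would suffice to prove that $K\prec K((\mathbb{Q}))$.
\end{remark}

\end{document}
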